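\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\pont}{{}^{\ast}\!R\,R}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eK}{\mathsf{K}}

\begin{document}

\title{Resonances and the loss of the Carter constant for extreme mass ratio inspirals in dynamical Chern-Simons gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first models of extreme mass ratio inspirals in dynamical Chern-Simons (CS) gravity used a background that is linear in the spin and has a Carter constant. Whether any fourth constant of motion survives beyond that order has remained a matter of conjecture: Killing tensors have been excluded only through rank six, and the evidence for chaos is numerical. We treat the question analytically. At quadratic order in the spin, we obtain in closed form the change of the Carter constant per orbit on every resonance $\Omega_r:\Omega_\theta=2:n$, for arbitrary eccentricity and inclination. Its amplitude is nonzero for every eccentric, inclined orbit. We then prove that the leading CS correction to the Kerr metric is analytic in the spin throughout the subextremal range. It follows that, for all nonzero subextremal spins outside a discrete and possibly empty set, there is no fourth constant of motion of any rank, nor any analytic one, and that bound motion contains chaotic orbits for all sufficiently small nonzero couplings. We end with leading-order expressions for the widths of the resonances and for the jump that an inspiral acquires in crossing them.
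\end{abstract}

\section{Motivation}
\label{intro}

Waveform models for extreme mass ratio inspirals (EMRIs) rely on the integrability of Kerr geodesics. An orbit is labelled by its energy $E$, axial angular momentum $L_z$ and Carter constant $Q$, and radiation-reaction slowly changes these labels. To extend such models to another theory of gravity, one must first know whether the labels still exist.

Yunes and Sopuerta~\cite{YS,SY} studied EMRIs in dynamical Chern-Simons (CS) gravity~\cite{AY}, using a black hole (BH) metric that is linear in the spin $a$ and in the coupling $\zeta$~\cite{YP}. They found a Carter constant and concluded that CS geodesics behave like Kerr geodesics with shifted frequencies. Later work added fluxes for non-spinning BHs~\cite{PCG}, parameter estimation~\cite{CGS} and equatorial orbits of rapidly rotating BHs~\cite{Lin}.

Inclined orbits beyond linear order in the spin have proved harder. Yagi, Yunes and Tanaka~\cite{YYT} found the metric at $O(\zeta a^2)$ and showed that it has no nontrivial Killing tensor of rank two. They also argued from small denominators that a Carter-like constant should fail at resonances, an argument that requires the resonant Fourier coefficients to be nonzero. Numerical integrations later led C\'ardenas-Avenda\~no \emph{et al.}~\cite{CA} to conjecture that the exact solution does have a fourth constant. Owen, Yunes and Witek~\cite{OYW} excluded Killing tensors through rank six in the slow-rotation expansion and made the opposite conjecture. Deich, C\'ardenas-Avenda\~no and Yunes~\cite{Deich} supported the latter by finding very small chaotic features numerically. To our knowledge, these are the strongest results so far. Pan \emph{et al.}~\cite{Pan} have developed a general resonant Hamiltonian for perturbed Kerr metrics, which they studied numerically in scalar Gauss-Bonnet gravity. Ramond~\cite{Ramond} has recently excluded a polynomial Carter constant in a different problem, that of a tidally deformed body in Kerr.

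We here establish three results.
\begin{itemize}
\item \emph{Analyticity in the spin}: up to perturbations that do not affect integrability, the $O(\zeta)$ correction to the Kerr metric is unique and is real-analytic in $a$ over the whole subextremal range.
\item \emph{Resonance amplitudes}: at $O(\zeta a^2)$, the change of $Q$ per radial period on each $2:n$ resonance is given by the closed formula~\eqref{main}. No weak-field or small-eccentricity expansion is made.
\item \emph{Non-integrability}: for every nonzero subextremal spin outside a discrete set, there is no analytic fourth constant of motion, and there are chaotic bound orbits. The exceptional set contains no sufficiently small spin.
\end{itemize}
For these spins and small coupling, the last result proves the CS case of the conjecture of~\cite{OYW} and disproves that of~\cite{CA}.

The tools are classical. We use Carter's identity from the BH uniqueness problem~\cite{Carter}, Poincar\'e's resonant-torus argument~\cite{Kozlov} and Melnikov's method~\cite{HM,GH}, which has been applied to other perturbed BHs in, e.g.,~\cite{BC,PS}.

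Section~\ref{basics} describes the background and proves analyticity in the spin; Section~\ref{emri} computes the resonance amplitudes; Section~\ref{chaos} proves non-integrability and discusses radiation-reaction; Section~\ref{concl} concludes. We follow the conventions of~\cite{YYT} and set $G=c=M=1$, where $M$ is the BH mass. Constants of motion are always understood to be independent of $t$ and $\phi$, so that they commute with $E$ and $L_z$.

\section{Chern-Simons Black Holes}
\label{basics}

\subsection{Field Equations}

The Lagrangian is $\kappa R+(\alpha/4)\vartheta\,\pont-(\beta/2)(\nabla\vartheta)^2$, and $\zeta:=\alpha^2/(\kappa\beta M^4)$. Write $g=\bar g+\zeta h+O(\zeta^2)$, with $\bar g$ the Kerr metric, and measure $\vartheta$ in units of $\alpha/\beta$. The leading-order equations are
\begin{equation}
\Box\vartheta=-\tfrac14\pont,\qquad
\delta R_{\mu\nu}[h]=S_{\mu\nu}:=\tfrac12\nabla_\mu\vartheta\nabla_\nu\vartheta-(\nabla^\sigma\nabla^\delta\vartheta)\,{}^{\ast}\!R_{\delta(\mu\nu)\sigma}.
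\label{FE}
\end{equation}
The first equation implies that the trace-reverse of $S_{\mu\nu}$ is conserved. With $\Sigma:=r^2+a^2\cos^2\theta$ and $\Delta:=r^2-2r+a^2$, the Pontryagin density of Kerr is
\begin{equation}
\pont=96\,ar\cos\theta\,(3r^2-a^2\cos^2\theta)(r^2-3a^2\cos^2\theta)/\Sigma^6 .
\label{RR}
\end{equation}

\subsection{Slow Rotation}

Let $u:=1/r$ and $f:=1-2u$. Up to $O(a^3)$ remainders, the solution found in~\cite{YP,YYT} is
\begin{equation}
\begin{aligned}
h_{t\phi}&=\frac{a\,u^4P_0}{112}\sin^2\theta, &
h_{tt}&=a^2\Big[\frac{u^3P_1}{12544}\cos^2\theta+k_1(u)\Big],\\
h_{rr}&=a^2\Big[\frac{u^3P_2}{12544\,f}\cos^2\theta+k_2(u)\Big], &
h_{\theta\theta}&=\frac{h_{\phi\phi}}{\sin^2\theta}=a^2\Big[\frac{uP_3}{12544}\cos^2\theta+k_3(u)\Big].
\end{aligned}
\label{slow}
\end{equation}
The radial functions $k_i$ will not be needed. Clearing denominators in equations (23) and (41)--(43) of~\cite{YYT} gives
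\begin{align*}
P_0&=70+120u+189u^2,\\
P_1&=4221+4221u+4474u^2-18540u^3+13500u^4-44940u^5+194376u^6-338688u^7,\\
P_2&=4221+10213u+20000u^2+154740u^3-159180u^4-472332u^5-2540160u^6,\\
P_3&=4221+9940u+18908u^2+10360u^3+67380u^4+80808u^5+338688u^6 .
\end{align*}

\subsection{Arbitrary Rotation}
\label{anyspin}

No closed form for $h$ is known at finite spin. Its spin expansion appears to converge for $|a|<1$~\cite{CR}, and accurate spectral solutions exist~\cite{Lam}, but we need a proof that it depends analytically on $a$.

Set $r=1+\sigma\cosh\eta$ with $\sigma:=\sqrt{1-a^2}$. The exterior is then the half-strip $\eta>0$, $0<\theta<\pi$ for every spin. We use the standard quasi-isotropic form
\begin{equation}
ds^2=-\frac{\rho^2}{X}dt^2+X(d\phi-\Omega\,dt)^2+e^{2\nu}(d\eta^2+d\theta^2),
\label{ansatz}
\end{equation}
in which Kerr has $\rho=\sigma\sinh\eta\sin\theta$ and $e^{2\nu}=\Sigma$. A perturbation is described by $b:=\delta\rho/\rho$, $v:=\delta X/X$, $\delta\Omega$ and $\delta\nu$. We call a solution \emph{regular} if it obeys the usual BH boundary conditions:
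\begin{itemize}
\item $\vartheta$, $b$, $v$, $\delta\Omega$ and $\delta\nu$ are smooth and even across the edges of the half-strip, and $\delta\Omega$ is constant on the horizon;
\item $\vartheta,b,v,\delta\nu=O(r^{-s})$ for some $s>1/2$, and $\delta\Omega=O(r^{-3})$, together with their $(\eta,\theta)$ derivatives.
\end{itemize}
We call a perturbation \emph{trivial} if it is a sum of a gauge transformation independent of $(t,\phi)$, a change of the Kerr parameters, and constant shifts of $\Omega$ and $\nu$.

We shall prove the following statement. \emph{There is a solution $h(a)$ of~\eqref{FE} on the open half-strip that is jointly real-analytic in $(\eta,\theta,a)$ for $|a|<1$. Every regular solution differs from it by a trivial perturbation, and so does~\eqref{slow} through $O(a^2)$.} In the proof, ``holomorphic'' refers to $a$ in a small complex neighbourhood of an arbitrary point of $(-1,1)$, and $\nabla$ is the flat gradient in $(\eta,\theta)$.

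\paragraph{The scalar field.}
On stationary, axisymmetric functions,
\[
\Sigma\Box=\partial_\eta^2+\coth\eta\,\partial_\eta+\partial_\theta^2+\cot\theta\,\partial_\theta .
\]
This is the Laplacian of $\mathbb H^2\times S^2$ acting on rotation-invariant functions, and it does not depend on $a$. The hyperbolic plane has the spectral gap
\begin{equation}
\int(\partial_\eta y)^2\sinh\eta\,d\eta\ \ge\ \tfrac14\int y^2\sinh\eta\,d\eta ,
\label{gap}
\end{equation}
so this Laplacian is an isomorphism between the Sobolev spaces $H^{k+2}$ and $H^k$. By~\eqref{RR}, $\Sigma\,\pont=O(r^{-5})$ is holomorphic with values in every $H^k$. The same is then true of $\vartheta$, whose derivatives are therefore all bounded. The maximum principle gives uniqueness.

Define $s^A{}_B:=-2\rho\Sigma S^A{}_B$ for $A,B\in\{t,\phi\}$. Only the last term of~\eqref{FE} contributes to these components. They coincide with the corresponding components in ingoing Kerr coordinates, so they are smooth at the horizon. Smoothness on the axis gives $S^t{}_\phi=O(\sin^2\theta)$. In an orthonormal frame the curvature is $O(r^{-3})$ and the Hessian of $\vartheta$ is $O(r^{-2})$. Hence
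\begin{equation}
s^t{}_t/\rho,\ s^\phi{}_\phi/\rho=O(r^{-3}),\qquad s^t{}_\phi/\rho=O(r^{-2}\sin^2\theta).
\label{decay}
\end{equation}
These functions are smooth, even and holomorphic, and their derivatives have the same radial decay.

\paragraph{The $(t,\phi)$ block.}
Let $J:=X^2\nabla\Omega/\rho$. Through $O(\zeta)$, the $(t,\phi)$ components of the field equations are
\begin{equation}
\nabla^2\rho=\tfrac{\zeta}{2}(s^t{}_t+s^\phi{}_\phi),\qquad
\nabla\!\cdot\!J=\zeta s^t{}_\phi,\qquad
\nabla\!\cdot\!(\rho\nabla\ln X)+\frac{\rho|J|^2}{X^2}=\zeta(s^\phi{}_\phi-\Omega s^t{}_\phi).
\label{block}
\end{equation}
The first is a Poisson equation for $\rho b$. Extend it by odd reflection to the cylinder $\mathbb R\times S^1$, where $-\nabla^2\ge1$ on functions odd in $\theta$. Its solution is holomorphic with values in every $H^k$. Thus $b$ is smooth, even and $O(1/r)$ with its derivatives.

For the other two equations, let $J^\perp:=(-J_\theta,J_\eta)$. The existence of $\Omega$ is equivalent to $\nabla\cdot(\rho J^\perp/X^2)=0$. The general solution of the linearized second equation of~\eqref{block} is
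\begin{equation}
\delta J^\perp=\nabla(Xw)+Xz,\qquad z:=\frac1X\Big(0,\,-\int_\eta^\infty s^t{}_\phi\,d\eta'\Big)=O(r^{-3}\sin\theta),
\label{twist}
\end{equation}
with $w$ arbitrary. Introduce the Kerr vectors $A:=\nabla\ln X$ and $B:=J^\perp/X$. Both $B$ and $A-(0,2\cot\theta)$ are bounded and holomorphic, and the vacuum equations give
\begin{equation}
\nabla\cdot(\rho A)=-\rho|B|^2,\qquad \nabla\cdot(\rho B)=\rho A\cdot B.
\label{AB}
\end{equation}
The third equation of~\eqref{block} and the condition for $\Omega$ to exist linearize to
\begin{equation}
\begin{aligned}
\nabla\cdot(\rho\nabla v)+2\rho B\cdot(\nabla w+wA-vB)&=s^\phi{}_\phi-\Omega s^t{}_\phi-\rho A\cdot\nabla b-2\rho B\cdot z,\\
X\nabla\cdot\big[\rho X^{-1}(\nabla w+wA-2vB)\big]&=-\rho B\cdot\nabla b-X\nabla\cdot(\rho z/X).
\end{aligned}
\label{vw}
\end{equation}
This system is symmetric. On compactly supported pairs, its quadratic form is
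\begin{align}
\mathcal B&=\int\rho\,\big[|\nabla v|^2+|\nabla w+wA|^2-4vB\cdot(\nabla w+wA)+2v^2|B|^2\big]\,d\eta\,d\theta\nonumber\\
&=\int\rho\,\big[|\nabla v+wB|^2+|\nabla w-vB|^2+|vB-wA|^2\big]\,d\eta\,d\theta .
\label{squares}
\end{align}
The second line is Carter's identity~\cite{Carter}: by~\eqref{AB}, the integrands differ by $\nabla\cdot(\rho w^2A-2\rho vwB)$.

The first two squares in~\eqref{squares} add up to at least $|\nabla\sqrt{v^2+w^2}|^2$, so~\eqref{gap} gives $\mathcal B\ge\frac14\int\rho(v^2+w^2)$. Since $B$ is bounded, the three squares then control $\nabla v$, $\nabla w$ and $wA$. Therefore $\mathcal B$ is bounded and coercive in the spin-independent norm
\[
\|(v,w)\|^2:=\int\Big[|\nabla v|^2+|\nabla w|^2+v^2+\frac{w^2}{\sin^2\theta}\Big]\sinh\eta\sin\theta\,d\eta\,d\theta .
\]
Let $\mathfrak H$ be the completion of the smooth, compactly supported pairs in this norm. Evenness of $b$ gives $A\cdot\nabla b=O(1/r)$. Together with~\eqref{decay} and~\eqref{twist}, this shows that the right side of~\eqref{vw} is a bounded functional on $\mathfrak H$. The Lax--Milgram theorem gives a unique solution in $\mathfrak H$. It is holomorphic, because the operator and the functional are holomorphic in norm. A quadrature from a fixed interior point then gives $\delta\Omega$.

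\paragraph{The conformal factor.}
The $(\eta,\theta)$ block of $\delta R_{ij}$ contains $N:=\nabla\delta\nu$ through
\[
\rho^{-1}(N_i\partial_j\rho+N_j\partial_i\rho-\delta_{ij}N\cdot\nabla\rho)-\delta_{ij}\nabla\cdot N .
\]
Since $\nabla\rho\ne0$, the trace-free equations determine a vector $N$ algebraically. Let $\tau$ be the flat trace of $\delta R_{ij}-S_{ij}$ evaluated with $\delta\nu=0$. The contracted Bianchi identity becomes
\[
(\nabla\cdot N-\tau/2)\,\partial_j\rho+(\partial_iN_j-\partial_jN_i)\,\partial_i\rho=0 .
\]
The two terms are orthogonal, so both vanish. Thus $N$ is a gradient, the trace equation holds, and a second quadrature gives $\delta\nu$.

Each of $\vartheta$, $b$ and $(v,\delta\Omega)$ now solves, in turn, a linear system with principal part $\nabla^2$ and with analytic coefficients and source. Each is also annihilated by the Laplacian in $(\mathrm{Re}\,a,\mathrm{Im}\,a)$. Adding the two operators gives an elliptic system in four real variables, and analytic elliptic regularity gives joint analyticity. The quadrature for $\delta\nu$ preserves it.

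\paragraph{Uniqueness.}
Take any regular solution. By varying the Kerr parameters at fixed $\sigma$, we may assume that it does not change the total angular momentum. Its $\rho b$ differs from ours by a harmonic function that vanishes on the edges and is $o(e^\eta)$. A sine series in $\theta$ shows that this function is zero.

The potential $Xw$ in~\eqref{twist} is constant on each half of the axis. The difference of the two constants is $\lim_{\eta\to\infty}\int\delta J_\eta\,d\theta$, which is proportional to the change in angular momentum. Both constants can therefore be set to zero, and $\delta J_\eta=O(\sin^3\theta)$ gives $w=O(r^{-2}\sin^2\theta)$. The pair $(v,w)$ is bounded and has finite norm. It lies in $\mathfrak H$, because the weight vanishes linearly at the edges and logarithmic cutoffs there converge in norm. It thus equals our solution, and $\delta\Omega$ and $\delta\nu$ agree with ours up to constants. The uniqueness of each step also shows that $h(a)$ is symmetric about the equator.

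The same argument applies order by order in $a$ to~\eqref{slow}, once that solution is put in the form~\eqref{ansatz}. A constant $O(\zeta a^2)$ shift of $r$ keeps its horizon~\cite{YYT} at $\eta=0$. The trace-free part of its $(\eta,\theta)$ block, divided by $\Sigma$, is then smooth and $O(1/r)$. Removing it is an inhomogeneous Cauchy--Riemann equation on the cylinder for the gauge vector $\xi^\eta+i\xi^\theta$, with only the angular modes $0$ and $\pm2$. Integrating these modes gives a smooth vector that is tangent to the edges and equals a constant multiple of $\partial_\eta$ up to $O(1/r)$. The constant rescales $r$ at infinity and is cancelled by a change of $\sigma$. The result is regular, which completes the proof.

\section{Resonant Orbits in CS Gravity}
\label{emri}

We now turn to test bodies, which follow geodesics in this theory~\cite{SY}. We first express the change of $Q$ as an integral along a Kerr orbit, and then evaluate that integral at $O(\zeta a^2)$.

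\subsection{Evolution of the Carter Constant}
\label{evol}

Let $H:=\frac12g^{\mu\nu}p_\mu p_\nu$. In Mino time $\lambda$~\cite{Mino}, unit-mass geodesics are the zero-energy orbits of
\[
\cH:=\Sigma\,(H+\tfrac12)=\cH_r+\cH_\theta+\zeta W+O(\zeta^2),\qquad W:=-\tfrac12\Sigma\,h_{\mu\nu}p^\mu p^\nu,
\]
where indices are raised with $\bar g$ and
\begin{align*}
2\cH_r&=\Delta p_r^2-[E(r^2+a^2)-aL_z]^2/\Delta+r^2,\\
2\cH_\theta&=p_\theta^2+(aE\sin\theta-L_z/\sin\theta)^2+a^2\cos^2\theta=:\cK=:Q+(L_z-aE)^2 .
\end{align*}
At fixed $(E,L_z)$ this system has two degrees of freedom.

Let $q$ be the angle variable of $\cH_\theta$, with $q=0$ at the minimum of $\theta$, and let $\Upsilon$ be its frequency. Along a bound Kerr orbit with apocenter at $\lambda=0$, we have $q=\Upsilon\lambda+\omega$ for some phase $\omega$. During one radial period $\Lambda$, the angle $q$ advances by $\Psi:=\Upsilon\Lambda=2\pi\Omega_\theta/\Omega_r$, where $\Omega_r$ and $\Omega_\theta$ are the fundamental frequencies. The $2:n$ resonance is $\Psi=n\pi$. Since $dQ/d\lambda=-2\zeta\Upsilon\partial_qW+O(\zeta^2)$, the change of $Q$ over one radial period of a resonant orbit is
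\begin{equation}
\delta Q=-2\zeta\Upsilon\cL'(\omega)+O(\zeta^2),\qquad \cL(\omega):=\int_{-\Lambda/2}^{\Lambda/2}W\,d\lambda .
\label{dQ}
\end{equation}
On the separatrix, the orbit tends to an unstable spherical orbit $r=r_s$ as $\lambda\to\pm\infty$. There we define instead
\begin{equation}
\cL(\omega):=\int_{-\infty}^{\infty}\big[W-W|_{r=r_s,\,p_r=0}\big]\,d\lambda ,
\label{Lhom}
\end{equation}
so that $\Upsilon\cL'=\int\{\cH_r,W\}\,d\lambda$ is the Melnikov function.

Trivial perturbations that respect the equatorial symmetry leave $\cL'$ unchanged. A gauge transformation adds a total $\lambda$-derivative to $W$, and its boundary terms cancel. A change of the Kerr parameters adds $\delta\cH_r+\delta\cH_\theta$. Constant shifts of $\nu$ and $\Omega$ add multiples of $\Delta p_r^2+p_\theta^2$ and of $L_z\Sigma p^t$. Each of the last three is the sum of a radial and a polar function, so its contribution is independent of $\omega$. We may therefore compute $\cL'$ with any of the solutions of Section~\ref{basics}.

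\subsection{Reference Orbits}
\label{ref}

Consider a bound Schwarzschild orbit with semi-latus rectum $p$, eccentricity $0<e<1$, total angular momentum $L$ and inclination $\iota$. Then $\Upsilon=L$, $Q=L^2\sin^2\iota$ and
\[
L^2=\frac{p^2}{p-3-e^2}\ge12,\qquad E^2=\frac{(p-2)^2-4e^2}{p(p-3-e^2)}\in[\tfrac89,1).
\]
Put $\psi:=L\lambda$, $m:=1/L^2$ and $\epsilon:=(E^2-1)/L^2$. The motion obeys $\cos\theta=\sin\iota\cos(\psi+\omega)$ and
\begin{equation}
(du/d\psi)^2=2u^3-u^2+2mu+\epsilon .
\label{cubic}
\end{equation}
The roots are $u_1=(1-e)/p$, $u_2=(1+e)/p$ and $u_3=\frac12-2/p$. The solution is
\begin{equation}
u=u_1+2\gamma^2k^2\,\mathrm{sn}^2(\gamma\psi,k),\qquad \gamma^2=\frac{p-6+2e}{4p},\qquad k^2=\frac{4e}{p-6+2e}.
\label{sn}
\end{equation}
Let $\eK$ and $\eK'$ be the complete elliptic integrals of the first kind with moduli $k$ and $\sqrt{1-k^2}$. Then
\[
\Psi=\frac{2\eK}{\gamma}=\int_0^{2\pi}\Big(1-\frac{6+2e\cos x}{p}\Big)^{-1/2}dx .
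\]
This decreases from $\infty$ to $2\pi$ as $p$ increases from the separatrix value $6+2e$. For each $e$ and each $n\ge3$ there is thus exactly one resonant $p$.

We shall also need $\Psi_Q:=(\partial\Psi/\partial Q)_{E,L_z}<0$. At each root, the $m$-derivative of the cubic at fixed $E$ is $u^2f/m>0$. Increasing $L$ therefore raises $u_1$ and $u_3$ and lowers $u_2$. With $x_i:=u_3-u_i$, the sum $x_1+x_2=3u_3-\frac12$ increases and the difference $x_1-x_2$ decreases, so $x_1x_2$ increases. Both the arithmetic and the geometric mean of $\sqrt{x_1}$ and $\sqrt{x_2}$ then increase. Since $\sqrt2\pi/\Psi$ is their arithmetic-geometric mean, the claim follows. By the implicit function theorem, each resonant torus continues to a resonant Kerr torus at a distance $O(a)$.

\subsection{Resonance Amplitudes}

On these tori, we shall show that
\begin{equation}
\boxed{\ \delta Q=-\cA\sin2\omega+O(\zeta a^3,\zeta^2),\qquad
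\cA=\frac{8\pi\zeta a^2\,\Gamma\sin^2\iota}{\sinh(2\eK'/\gamma)}\ }
\label{main}
\end{equation}
where, with $d:=E^2-1$,
\begin{equation}
\begin{split}
25088\,\Gamma={}&\frac{874678+1005760\,d}{143}-\frac{55890256+48436224\,d+1083720\,d^2}{1001\,L^2}\\
&-\frac{10941672+24242400\,d}{325\,L^4}.
\end{split}
\label{Gamma}
\end{equation}
Moreover, $\Gamma>1/56$ for every bound orbit, so none of these amplitudes vanishes when $\sin\iota\ne0$.

\paragraph{The non-separable term.}
Insert~\eqref{slow} into $W$, using
\[
p^t=\frac{E-2aL_zu^3}{f}+O(a^2),\qquad p^\phi=\frac{L_zu^2}{\sin^2\theta}+\frac{2aEu^3}{f}+O(a^2).
\]
The term linear in $a$ is $-aEL_zu^4P_0/(112f)$. It is purely radial, which is why a Carter constant exists at the order considered in~\cite{YS}. It contributes nothing to $\cL'$ on any Kerr orbit.

The term quadratic in $a$ may be evaluated on the Schwarzschild orbit, where $fp_r^2=E^2/f-1-L^2u^2$. It equals a radial function plus $a^2V\cos^2\theta$, with
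\[
-25088\,V=E^2u\,\frac{P_1+fP_2-448u^4P_0}{f^2}-uP_2+L^2u^3(P_3-P_2).
\]
The double pole at the horizon cancels, since $P_1+fP_2-448u^4P_0=f^2P_4$ with
\[
P_4=8442+39760u+129320u^2+454440u^3+813960u^4+1185408u^5 .
\]
Thus $V=-L^2U/25088$, where $U$ is the polynomial
\[
U=\epsilon\,uP_4+m\,u(P_4-P_2)+u^3(P_3-P_2).
\]
Because $u$ is even in $\psi$,
\begin{equation}
\cL=\mathrm{const}+\frac{a^2\sin^2\iota}{2L}\cos2\omega\int V\cos2\psi\,d\psi+O(a^3).
\label{Lint}
\end{equation}
The integral runs over one radial period. On the separatrix it runs over $\mathbb R$, and the value of $V$ at $u_2$ is subtracted. We use the same convention for the integrals below.

\paragraph{Reduction to one integral.}
Let $\cD:=d^2/d\psi^2+4$. For any polynomial $G(u)$, two integrations by parts give $\int(\cD G)\cos2\psi\,d\psi=0$. The boundary terms vanish because $\Psi=n\pi$ or, on the separatrix, because $u\to u_2$ exponentially. From~\eqref{cubic},
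\[
\cD u^j=j(2j+1)u^{j+1}+(4-j^2)u^j+j(2j-1)m\,u^{j-1}+j(j-1)\epsilon\,u^{j-2}.
\]
It follows that $\int u^j\cos2\psi\,d\psi=c_jI$, where $I:=\int u\cos2\psi\,d\psi$ and
\begin{gather*}
c_0=0,\qquad c_1=1,\qquad c_2=-1,\qquad c_3=-\frac{3m}{5},\qquad c_4=\frac{4m-2\epsilon}{7},\\
c_5=\frac{4m+5\epsilon}{21}+\frac{7m^2}{15},\qquad
c_6=\frac{4m+5\epsilon}{55}-\frac{557m^2}{1925}+\frac{174m\epsilon}{385},\\
c_7=\frac{16(4m+5\epsilon)}{2145}-\frac{7004m^2}{25025}-\frac{3541m\epsilon}{15015}+\frac{10\epsilon^2}{91}-\frac{77m^3}{195}.
\end{gather*}
Higher moments are not needed, because
\begin{align*}
U-\cD(21168u^8+17364u^7)={}&-273u^4-1092u^5-144380u^6+1007940u^7\\
&+m\,(4221u+29547u^2+109320u^3+299700u^4\\
&\qquad\quad+973140u^5+77616u^6)\\
&+\epsilon\,(8442u+39760u^2+129320u^3+454440u^4+84672u^5).
\end{align*}
Replacing $u^j$ by $c_j$ on the right gives
\[
-\frac{874678m+1005760\epsilon}{143}+\frac{55890256m^2+48436224m\epsilon+1083720\epsilon^2}{1001}+\frac{10941672}{325}m^3+74592\,m^2\epsilon .
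\]
Multiplication by $-L^2/25088$ yields $\int V\cos2\psi\,d\psi=\Gamma I$, with $\Gamma$ as in~\eqref{Gamma}.

\paragraph{The remaining integral.}
The Fourier series of $\mathrm{sn}^2$~\cite[\S22.11]{DLMF} turns~\eqref{sn} into
\[
u=\mathrm{const}-\frac{2\pi^2\gamma^2}{\eK^2}\sum_{j\ge1}\frac{j\cos(j\pi\gamma\psi/\eK)}{\sinh(j\pi\eK'/\eK)} .
\]
At resonance $\pi\gamma/\eK=2/n$, so only $j=n$ contributes, and $I=-4\pi/\sinh(2\eK'/\gamma)$. On the separatrix $u-u_2=-2\gamma^2\,\mathrm{sech}^2\gamma\psi$, which gives $I=-4\pi/\sinh(\pi/\gamma)$. This is the same formula with $\eK'=\pi/2$. In both cases,
\begin{equation}
\cL(\omega)=\mathrm{const}-\frac{2\pi a^2\,\Gamma\sin^2\iota}{L\sinh(2\eK'/\gamma)}\cos2\omega+O(a^3),
\label{Lfinal}
\end{equation}
with a remainder that is smooth in $\omega$. Equation~\eqref{main} now follows from~\eqref{dQ}.

\paragraph{Positivity.}
Bound orbits have $-1/9\le d<0$ and $L^2\ge12$. In the last two numerators of~\eqref{Gamma}, the terms containing $d$ have a negative sum. Hence
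\begin{equation}
25088\,\Gamma\ \ge\ \frac{874678}{143}-\frac{1005760}{9\cdot143}-\frac{55890256}{12\cdot1001}-\frac{10941672}{144\cdot325}\ >\ 448 ,
\label{pos}
\end{equation}
that is, $\Gamma>1/56$.

\section{Non-Integrability and Radiation-Reaction}
\label{chaos}

We now combine the two previous sections. Reversing $\phi$ reverses the spin, so we take $a>0$. \emph{There is a set $\cE\subset(0,1)$, with no accumulation point in $[0,1)$, such that the following hold for every $a\in(0,1)\setminus\cE$.}
\begin{itemize}
\item[(i)] \emph{Suppose that $F_0+\zeta F_1$ is conserved through $O(\zeta)$, with $F_0$ real-analytic and $F_1$ continuously differentiable on the exterior phase space. Then $F_0$ is functionally dependent on the rest mass, $E$ and $L_z$.}
\item[(ii)] \emph{Let $g_\zeta=\bar g+\zeta h+O(\zeta^2)$ be any smooth family of stationary, axisymmetric metrics. For all sufficiently small $\zeta\ne0$, its bound timelike geodesics contain a Smale horseshoe. If $g_\zeta$ is analytic in $(r,\theta)$, every real-analytic constant of motion is functionally dependent on the rest mass, $E$ and $L_z$.}
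\end{itemize}
Statement (i) covers the perturbative Killing tensors sought in~\cite{OYW}, at every rank. Statement (ii) assumes nothing about how a constant depends on $\zeta$, and it holds whatever the $O(\zeta^2)$ terms in the metric are.

\subsection{Continuation in the Spin}

We need a separatrix orbit that varies analytically over the whole range of spins. For $0\le a<1$, choose
\begin{equation}
E^2=\frac{5(15+a^2)^2}{2(25+2a)(25-4a+5a^2)},\qquad L_z=(a-2)E,\qquad \cK=\frac{E^2(25+2a)^2}{15+a^2}-25 .
\label{family}
\end{equation}
The radial equation is
\[
(dr/d\lambda)^2=\mathcal R(r):=E^2(r^2+2a)^2-\Delta\,(r^2+\cK),
\]
and substitution gives $\mathcal R(5)=\mathcal R'(5)=0$.

The bounds $9/10\le E^2<1$ are equivalent to
\[
450a-303a^2-90a^3+25a^4\ge0,\qquad 125-100a+84a^2+20a^3-5a^4>0,
\]
both of which hold on $[0,1]$. They imply $10<\cK<24$, and hence
\[
Q=\cK-4E^2>0,\qquad \mathcal R''(5)=30-200(1-E^2)-\tfrac25\cK>0 .
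\]
Since $\mathcal R(0)=-a^2Q\le0$ and $\mathcal R\to-\infty$ at large $r$, the other two roots are simple, one on each side of $5$. The orbit is therefore homoclinic to $r_s=5$. It is inclined, and it avoids the axis because $L_z\ne0$. Integrating the radial equation gives
\begin{equation}
(r-5)^{-1}=y_0+y_1\cosh\big(\lambda\sqrt{\mathcal R''(5)/2}\big),
\label{hom}
\end{equation}
with $y_1>0$ and $y_0+y_1>0$. The coefficients, and the polar motion, are analytic in $a$ on a neighbourhood of $[0,1)$.

Build $W$ from the solution $h(a)$ of Section~\ref{anyspin}, and let $W_2(r,p_r)$ be its coefficient of $e^{2iq}$. The coefficient of $e^{2i\omega}$ in~\eqref{Lhom} is
\begin{equation}
\cL_2(a)=\int_{-\infty}^\infty\big[W_2(r,p_r)-W_2(5,0)\big]e^{2i\Upsilon\lambda}\,d\lambda .
\label{L2}
\end{equation}
For complex $a$ close enough to any point of $[0,1)$, the orbit~\eqref{hom} stays in the domain where $W_2$ is holomorphic. The bracket decays exponentially in $|\lambda|$, at a rate larger than $2|\mathrm{Im}\,\Upsilon|$. The integral thus converges uniformly, and $\cL_2$ is analytic on a neighbourhood of $[0,1)$.

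At $a=0$, the orbit~\eqref{family} has $p=20/3$, $e=1/3$ and $\sin^2\iota=89/125$. By~\eqref{Lfinal} and~\eqref{pos}, $\cL_2(a)/a^2$ is analytic and nonzero there. We define $\cE$ as the set of zeros of $\cL_2$ in $(0,1)$. By the identity theorem, $\cE$ has no accumulation point in $[0,1)$.

\subsection{Absence of a Fourth Constant}

Fix $a\in(0,1)\setminus\cE$. By continuity, the integral~\eqref{L2}, with $5$ replaced by $r_s$, is nonzero for an open set of $(E,L_z)$ around~\eqref{family}. Fix such a pair, and let $Q_s$ be its separatrix value of $Q$.

To prove (i), consider the Kerr tori just inside the separatrix. On them $\Psi(Q)$ is analytic, and it diverges as $Q\to Q_s$. Tori with irrational frequency ratio are therefore dense, so the Kerr constant of motion $F_0$ is a function $\Phi(Q)$ there. Evaluating $F_0$ at the apocenter, which remains a simple turning point at $Q_s$, shows that $\Phi$ is analytic through $Q_s$.

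There are also resonant values $Q_n\to Q_s$, with $n$ even, on which the orbits close in the $(r,\theta)$ phase space after one radial period. On such a torus, the coefficient of $e^{2i\omega}$ in $\cL$ is the integral in~\eqref{L2} restricted to $|\lambda|\le\Lambda/2$, since the subtracted constant integrates to zero. The passage near the saddle obeys $|r-r_s|+|p_r|\le Ce^{-c|\lambda|}$ on this interval, uniformly in $n$. By dominated convergence the coefficient tends to $\cL_2\ne0$. Thus $\cL'\not\equiv0$ for all large even $n$.

Follow a perturbed orbit for one period, starting within $O(\zeta)$ of such a torus at a phase with $\cL'(\omega)\ne0$. Its endpoints are $O(\zeta)$ apart, so $\zeta F_1$ and the Kerr Hamiltonian change only by $O(\zeta^2)$. Conservation of $F_0+\zeta F_1$ then requires $\Phi'(Q_n)\,\delta Q=O(\zeta^2)$, and~\eqref{dQ} forces $\Phi'(Q_n)=0$. These zeros accumulate at $Q_s$, so $\Phi$ is constant. The argument holds for an open set of $(E,L_z)$ and, by rescaling the momenta, for any rest mass. Hence $dF_0\wedge dH\wedge dE\wedge dL_z$, evaluated at $\zeta=0$, vanishes on an open set. By analyticity it vanishes everywhere, which is (i).

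To prove (ii), note that $\Upsilon>0$. On $\cH=0$ we may therefore use $q$ as time and obtain a periodically forced system with one degree of freedom~\cite{HM}. For small $\zeta$, its period map has a hyperbolic fixed point that continues the spherical orbit. Melnikov's theorem~\cite{HM,GH} states that the separation of the stable and unstable curves of this point is a nonzero multiple of $\zeta\cL'(\omega)$, up to $O(\zeta^2)$. Since $\cL$ is periodic and not constant, $\cL'$ takes both signs, and the curves cross.

For small $a$, equation~\eqref{Lfinal} shows that the zeros of $\cL'$ are simple, so the crossing is transverse and gives a horseshoe. For general $a$ we use two theorems on smooth surface diffeomorphisms. A topological crossing of the stable and unstable curves of a hyperbolic point implies positive topological entropy~\cite{BW}, and positive entropy implies the existence of a horseshoe~\cite{Katok}.

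Finally, an analytic invariant function is constant near a horseshoe~\cite{Moser}. Indeed, it is constant on the horseshoe, which accumulates on each of its points along two transverse directions, so all its derivatives vanish there. This again holds for an open set of $(E,L_z)$, and (ii) follows as before.

\subsection{Resonance Crossing}

We close with the consequences for an inspiral. Unlike the results above, the formulas in this subsection are leading-order estimates. They follow by inserting~\eqref{main} into the standard treatment of an isolated resonance~\cite{FH,Pan}.

Near a resonance, the slow evolution in the number $j$ of radial periods is that of a pendulum, $dQ/dj=-\cA\sin2\omega$ and $d\omega/dj=\Psi_Q(Q-Q_n)$. Section~\ref{ref} showed that $\Psi_Q\ne0$. The frequency ratio is therefore locked at $2:n$ in an island of half-width
\begin{equation}
|Q-Q_n|_{\max}\simeq\sqrt{2\cA/|\Psi_Q|}\ \propto\ \zeta^{1/2}\,|a\sin\iota| .
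\end{equation}
Kerr geodesics have no such islands. The correspondence between CS and Kerr geodesics found in~\cite{YS} thus fails at $O(\zeta a^2)$, even without radiation-reaction.

Radiation-reaction changes $\Psi$ by an amount $\dot\Psi$ per radial period, of the order of the mass ratio. If $\cA|\Psi_Q|\ll|\dot\Psi|\ll1$, then $2\omega\simeq2\omega_0+\dot\Psi j^2$ during the crossing. Summing~\eqref{main} by stationary phase gives the CS contribution to the jump in $Q$,
\begin{equation}
\delta Q_{\rm jump}\simeq-\cA\sqrt{\pi/|\dot\Psi|}\;\sin\!\big(2\omega_0+\tfrac{\pi}{4}\,\mathrm{sgn}\,\dot\Psi\big).
\end{equation}
The background correction produces no such jump in $E$ or $L_z$.

The closed form also shows why these effects are hard to see numerically~\cite{CA,Deich}. As $e\to0$, the resonance lies at $p=6n^2/(n^2-4)$, and $e^{-\pi\eK'/\eK}\simeq k^2/16$ gives
\[
\cA\simeq16\pi\zeta a^2\,\Gamma\sin^2\iota\,\Big[\frac{(n^2-4)\,e}{96}\Big]^n .
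\]
For the $2:3$ resonance this is $5.5\times10^{-4}\,\zeta a^2e^3\sin^2\iota$. On the separatrix the denominator of $\cA$ is $\sinh(\pi\sqrt{p/e})$, which exceeds $3\times10^3$ for all $e<1$. The neutron star bound $\alpha^{1/2}\le8.5\,$km~\cite{Silva} implies $\zeta\lesssim10^{-19}$ for $M=10^6M_\odot$, so we do not claim that these effects are observable around supermassive BHs.

\section{Conclusions}
\label{concl}

The Carter constant of slowly rotating CS BHs is a feature of linear order in the spin. At quadratic order every eccentric, inclined $2:n$ resonant torus is destroyed, with the amplitude~\eqref{main}. Because the metric correction is analytic in the spin, non-integrability extends to rapidly rotating BHs, where no closed-form metric is available.

Some questions remain. We have shown that $\cE$ is finite in every interval $(0,a_0]$ with $a_0<1$, but not that it is empty, and we have not treated extremal BHs. We have also not computed the CS corrections to the fluxes, which a complete waveform model would require.

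\end{document}
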